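\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathrm e}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}}

\title{On the Cycle Space of a Random Graph\\ Below the Covering Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baron and Kahn proved that, for odd $\kappa$, the $\kappa$-cycles of $G=G_{n,p}$ are likely to span its cycle space once they cover its edges. Covering requires the expected number $\gL$ of $\kappa$-cycles through an edge to be at least of order $\log n$. We show that the phenomenon begins when $\gL$ passes an explicit constant $c^*$. For $\gL>c^*+\eps$, the span of the $\kappa$-cycles w.h.p.\ contains the whole cycle space of a subgraph comprising most of $G$, and the remaining edges fall into clusters of size $O(\log n/\gL)$. The constant $c^*$ is best possible. The same holds with the cycle replaced by any strictly 2-balanced graph with at least three edges. This implies the theorem of Baron and Kahn, its extension by Dubroff and Kahn, and the hitting time statement conjectured by the latter authors.
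\end{abstract}

\section{Introduction}

Many properties of a random graph appear just when some simple local obstruction disappears. One may then ask how long before that moment all the obstructions were already local. We answer this question for the property that the short cycles span the cycle space.

The \emph{edge space} of a graph $G$ is $\cE(G)=\F_2^{E(G)}$, whose members we regard as sets of edges. For a fixed graph $H$, let $\cC_H(G)$ be the span of the copies of $H$ in $G$. Let $\cW_H(G)\supseteq \cC_H(G)$ be the subspace cut out by the evident parity conditions: all degrees are even if $H$ is \emph{Eulerian} (has all degrees even), and the number of edges is even if $e_H$ is. When $H$ is an odd cycle, $\cW_H(G)$ is the cycle space of $G$. Write $\cT_H$ for the class of graphs with $\cC_H(G)=\cW_H(G)$, and $\cQ_H$ for the class of nonempty graphs whose edges are covered by copies of $H$.

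\emph{Throughout, $H$ is a fixed strictly 2-balanced graph with $\kappa\ge3$ edges.} That is, $(e_J-1)/(v_J-2)<(\kappa-1)/(v_H-2)=:m_2$ for every proper subgraph $J$ with $v_J\ge3$. All cycles and cliques with at least three vertices are examples. Such an $H$ has $m_2>1$ and minimum degree at least 2. Our starting point is the following.

\begin{thm}[\cite{DHK,BK,DK}]\label{old}
$\max_p\Pr(G_{n,p}\in\cQ_H\sm\cT_H)\to0$.
\end{thm}

\noindent
This was proved for triangles by DeMarco, Hamm and Kahn \cite{DHK}, for odd cycles by Baron and Kahn \cite{BK}, and in general by Dubroff and Kahn \cite{DK}. We measure $p$ by
\[
\gL=\gL(p)=\frac{2\kappa}{|\mathrm{Aut}(H)|}\,(n-2)_{v_H-2}\;p^{\kappa-1},
\]
the expected number of copies of $H$ through a given edge of $G_{n,p}$. (For $H=C_\kappa$, $\gL\sim n^{\kappa-2}p^{\kappa-1}$.) The sharp threshold for $\cQ_H$ is at
\[
\gL^*:=(2-1/m_2)\log n
\]
(see \cite{BK,DK}), and Theorem~\ref{old} gives no information when $\gL<(1-\eps)\gL^*$.

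Call $R\sub G$ \emph{spanned} if $\cW_H(R)\sub\cC_H(G)$. When $H$ is an odd cycle, this says that every cycle of $R$ is a sum of $\kappa$-cycles of $G$. In general, $G\in\cT_H$ iff $G$ itself is spanned. For $U\sub G$, declare two edges of $U$ adjacent if some copy of $H$ in $G$ contains both, and call the resulting components the \emph{clusters} of $U$.

Let $x^*$ be the positive root of
\begin{equation}\label{xstar}
\frac{x(\ee^x-1)}{\ee^x-1-x}=\kappa .
\end{equation}
(The left side is the mean of a Poisson variable conditioned to be at least 2, and increases from 2 to $\infty$.) Set
\[
h(x)=x(1-\ee^{-x})^{-(\kappa-1)},\qquad c^*=h(x^*).
\]
For $\kappa=3,4,5$ we have $c^*\approx2.754,\ 3.907,\ 4.962$. Here is our main result.

\begin{thm}\label{main}
There is a $K=K(H)$ with the following property. If $\eps>0$ is fixed and $\gL>c^*+\eps$, then w.h.p.\ $G=G_{n,p}$ has a spanned subgraph $R$ such that $|R|>0.8|G|$ and
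\[
\text{every cluster of $G\sm R$ has at most $K\gL^*/\gL$ edges.}
\]
If $\gL\to\infty$, then $K$ may be any constant greater than $1$.
\end{thm}

In particular, $\cC_H^\perp(G)$ is generated by $\cW_H^\perp(G)$ (for odd cycles, the cuts) together with its own members of size at most $K\gL^*/\gL$; see Section~\ref{basics}. The members of size 1 are the uncovered edges. For triangles, the theorem applies from $p=1.66\,n^{-1/2}$ on.

The range in Theorem~\ref{main} is optimal. Put $\alpha(c)=0$ for $c<c^*$. For $c>c^*$ put $\alpha(c)=1-\ee^{-x}$, where $x$ is the unique solution of $h(x)=c$ with $x>x^*$ (see Section~\ref{constants}). Let
\[
\Phi(c,a)=\exp(-ca^{\kappa-1})+ca^{\kappa-1}(1-a)-c(1-a^\kappa)/\kappa .
\]

\begin{thm}\label{transition}
If $\gL\to c\in(0,\infty)\sm\{c^*\}$, then w.h.p.\ a largest spanned subgraph of $G=G_{n,p}$ has $(\alpha(c)+o(1))|G|$ edges, and
\[
\dim\cW_H(G)-\dim\cC_H(G)=(\Phi(c,\alpha(c))+o(1))|G|.
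\]
\end{thm}

\noindent
So below $c^*$ every spanned subgraph has $o(|G|)$ edges.

At the other end of the range, the clusters in Theorem~\ref{main} are single edges once $\gL$ is a little more than $\gL^*/2$. The proof gives this for the whole random graph process $(G^{(i)})$, in which the edges of $K_n$ arrive in uniformly random order. Write $\mathrm{cov}(G)$ for the union of the copies of $H$ in $G$.

\begin{cor}\label{process}
For fixed $\eps>0$, w.h.p.
\begin{itemize}
\item[\rm(a)] $\cC_H(G^{(i)})=\cW_H(\mathrm{cov}(G^{(i)}))$ for every $i$ with $\gL(i/\binom n2)>(1/2+\eps)\gL^*$;
\item[\rm(b)] every $G^{(i)}$ that belongs to $\cQ_H$ belongs to $\cT_H$.
\end{itemize}
\end{cor}

\noindent
Part (b) contains Theorem~\ref{old}, and was conjectured in \cite[Conjecture 1.5]{DK}. We prove nothing about the window $\gL=c^*+o(1)$, or about graphs $H$ that are not strictly 2-balanced.

The constant $c^*$ is familiar from linear systems with \emph{independent} random equations. It is $\kappa$ times the threshold for random $\kappa$-XORSAT \cite{DM,PS} (see \cite{CEGHR,CR} for the rank beyond that threshold). It also marks the appearance of the giant real shadow in the Linial--Meshulam complex, as shown by Linial and Peled \cite{LP}. For triangles and real coefficients, the analogue of the dimension formula in Theorem~\ref{transition} is due to Kanazawa \cite{Kan}.

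Several ingredients of the proof are borrowed. Random pinning as a way of removing short linear relations is from the work of Coja-Oghlan and coauthors, e.g.\ \cite{CEGHR}. Locating a jump by integration is the Maxwell construction of coding theory \cite{MMU}. Sprinkling against a small space of cocycles is in the spirit of \cite{HKP,LuP}. We use smallest coset representatives as in \cite{DHK,BK}, and our count of clusters is modelled on the tree-graph bounds of Aizenman and Newman \cite{AN}. The main difficulty is to pass from asymptotic statements, which allow $o(|G|)$ exceptional edges, to Theorem~\ref{main}, which allows none.

\head{\textbf{Outline.}}
Section~\ref{points} states the three lemmas on which everything rests, and Section~\ref{tools} collects tools. Section~\ref{derive} derives the results above from the lemmas, which are proved in Sections~\ref{secpin}--\ref{secloose}. The central argument is in Section~\ref{secrigid}.

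\head{\textbf{Usage.}}
Graphs are on $V=[n]$ unless we say otherwise, and are identified with their edge sets. A \emph{pair} is an edge of $K_n$, a \emph{copy} is by default a copy of $H$, and $\nabla(S)$ is the cut of $K_n$ determined by $S\sub V$. An event holds \emph{w.h.p.}\ if it fails with probability $o(1)$, and \emph{w.v.h.p.}\ if it fails with probability $n^{-\omega(1)}$. All error terms $o(\cdot)$ are deterministic. We often use the fact that a statement holding w.(v.)h.p.\ for each fixed $\eta>0$ also does so when $\eta\to0$ slowly enough.

\section{Main points for the proof of Theorem~\ref{main}}\label{points}

\subsection{Edge space basics}\label{basics}

For sets of pairs $z$ and $J$, write $z(J)$ for $|z\cap J|$ mod 2. A \emph{solution} of $G$ is a member of $Z(G):=\cC_H^\perp(G)$, that is, a $z\sub G$ with $z(C)=0$ for every copy $C\sub G$. Solutions restrict to solutions of subgraphs.

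Call $b\sub K_n$ \emph{trivial} if $b\in\cW_H^\perp(K_n)$. This space is generated by the stars (if $H$ is Eulerian) and $K_n$ (if $\kappa$ is even). So a trivial set is a cut or the complement of a cut, and there are at most $2^n$ of them. Since $\cW_H^\perp(R)$ consists of the sets $b\cap R$ with $b$ trivial,
\begin{equation}\label{dual}
\text{$R\sub G$ is spanned iff each solution of $G$ agrees on $R$ with a trivial set.}
\end{equation}
A solution contained in $G\sm R$ meets each cluster of $G\sm R$ in a solution. This justifies the remark after Theorem~\ref{main}.

A \emph{completion} of a pair $e$ is a graph $Q\not\ni e$ such that $Q+e$ is a copy. Its vertices outside $e$ are \emph{internal}. For such a $Q$,
\begin{equation}\label{complete}
b(e)=b(Q)\ \text{ if $b$ is trivial},\qquad z(e)=z(Q)\ \text{ if $z\in Z(G)$ and $Q+e\sub G$}.
\end{equation}

\subsection{Structure of the proof}

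Define $p_0\asymp n^{-1/m_2}$ by $\gL(p_0)=1$, and set
\[
m=\tbinom n2p_0,\qquad d=np_0=n^{\Omega(1)}.
\]

We first study a modified system. For graphs $G$ and $P$ (the \emph{pins}), let
\[
Z(G,P)=\{z\in Z(G\cup P):z\cap P=\emptyset\}.
\]
An edge of $G\cup P$ is \emph{frozen} if it lies in no member of $Z(G,P)$. Let $D(G,P)$ be the set of pairs $e$ that are frozen in $(G+e,P)$. This set is increasing in both $G$ and $P$. It contains the set $D^\circ(G,P)$ of pairs that have a \emph{frozen completion}, meaning one made of frozen edges.

Say that a graph $D$ is \emph{$a$-quasirandom} if $|D[S]|=a\binom{|S|}2+o(n^2)$ for all $S\sub V$.

\begin{lemma}\label{pin}
Suppose $\gL\to c\in(0,\infty)\sm\{c^*\}$ and $\theta\to0$ sufficiently slowly. Let $G=G_{n,p}$ and $P=G_{n,\theta p_0}$ be independent. Then w.h.p.\ $D(G,P)$ and $D^\circ(G,P)$ are $\alpha(c)$-quasirandom, and $\dim Z(G,P)=(\Phi(c,\alpha(c))+o(1))|G|$.
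\end{lemma}

The next lemma is the main point. It removes the pins, applies to any specified vertex, and has a much smaller failure probability. Call a graph $D$ \emph{$G$-rigid} if, for every $G^+\supseteq G$, each solution of $G^+$ agrees on $D\cap G^+$ with a trivial set.

\begin{lemma}\label{rigid}
Suppose $\gL\to c\in(c^*,\infty)$, and fix $a<\alpha(c)$ and $w\in V$. Then w.v.h.p.\ there is a $G_{n,p}$-rigid graph, on a set of $n-o(n)$ vertices that includes $w$, with minimum degree at least $an$.
\end{lemma}

Putting these graphs together gives the following.

\begin{lemma}\label{loose}
Suppose $\gL\to c\in(c^*,\infty)$, and fix $a\in(0.8,\alpha(c))$. Then we can write $G=G_{n,p}$ as a union of independent binomial random graphs $G_0,G_1$, and define a graph $B$ that is a decreasing function of $(G_0,G_1)$, so that
\begin{itemize}
\item[\rm(a)] w.v.h.p.\ $B$ has maximum degree at most $(1-a)n$;
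\item[\rm(b)] w.h.p., for every $G^+\supseteq G$, the graph $G^+\sm B$ is a spanned subgraph of $G^+$.
\end{itemize}
\end{lemma}

\noindent
Theorem~\ref{main} then follows by counting, because the clusters of $G\cap B$ grow like a subcritical branching process.

\section{Tools}\label{tools}

\subsection{Deviation and correlation}

We use Chernoff's bounds, and Harris' inequality: in a product space, an increasing and a decreasing event are negatively correlated. We also use Janson's inequality, in the following form. Given subsets $A_i$ of a finite set, let $I_i$ indicate that a binomial random subset contains $A_i$. Put $\mu=\sum\E I_i$ and $\overline\Delta=\sum\{\E I_iI_j:A_i\cap A_j\ne\emptyset\}$, the sum being over ordered pairs and including $i=j$. Then
\[
\Pr(\textstyle\sum I_i=0)\le\exp(-\mu^2/\overline\Delta).
\]
All three are in \cite[Chapter 2]{JLR}. The next bound is the Bernstein form of the bounded differences inequality; see \cite[Section 3]{McD}.

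\begin{thm}\label{bdi}
Let $X$ be a random subset of a finite set, with elements included independently and $\E|X|\le\mu$. If $f$ is $1$-Lipschitz for Hamming distance, then
\[
\Pr(|f(X)-\E f(X)|\ge s)\le2\exp[-s^2/(2\mu+2s/3)].
\]
\end{thm}

\noindent
Take $f$ to be the distance to a family $\mathcal A$ with $\Pr(X\in\mathcal A)\ge1/3$. The theorem forces $\E f=O(\sqrt\mu)$, and then shows that if $\mu\ge n^{\Omega(1)}$,
\begin{equation}\label{near}
\text{w.v.h.p.\ $X$ is within distance $\mu^{2/3}$ of a member of $\mathcal A$.}
\end{equation}

Finally, a uniformly random member of an $\F_2$-space $Y$ of sets contains each element of $\bigcup Y$ with probability $1/2$. Hence
\begin{equation}\label{support}
|\textstyle\bigcup Y|\le2\max_{y\in Y}|y|.
\end{equation}

\subsection{Subgraph counts}\label{counts}

For a graph $J$, possibly with isolated vertices, set $\psi(J)=v_J-2-(e_J-1)/m_2$, so that $n^{v_J}p_0^{e_J}\asymp mn^{\psi(J)}$. We have $\psi(K_2)=\psi(H)=0$, and by strict balance $\psi(J)>0$ for all other $J\sub H$ with an edge.

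\begin{prop}\label{step}
Suppose $p=p_0n^{o(1)}$, $J\sub K_n$ has $O(\log n)$ vertices, and $g\in J$. Give each copy $C$ with $g\in C\not\sub J$ the weight $p^{|C\sm J|}$. Those that meet $V(J)$ only in the ends of $g$ have total weight at most $\gL$, and the rest have total weight $n^{-\Omega(1)}$.
\end{prop}

\begin{proof}
The first claim is the definition of $\gL$. In the second, the intersection $J'=(V(C)\cap V(J),C\cap J)$ has $\psi(J')>0$. There are $n^{o(1)}$ choices for $J'$, and each contributes $O(n^{v_H-v_{J'}}p^{\kappa-e_{J'}})=n^{-\psi(J')+o(1)}$.
\end{proof}

Two consequences follow when $p\asymp p_0$. First, any family $\mathcal F$ of copies has $\overline\Delta=O(\mu)$, so
\begin{equation}\label{janson}
\Pr(G_{n,p}\text{ contains no member of }\mathcal F)\le\exp[-\Omega(|\mathcal F|p^\kappa)].
\end{equation}
Second, fix $r$ and consider ordered $r$-tuples of distinct completions of a pair $e$ in $G_{n,p}$. The expected number of internally disjoint tuples is $\gL^r+o(1)$. The expected number of other tuples is $o(1)$, as one sees by adding the completions one at a time, starting with two that overlap. So the number $\tau(e)$ of completions has bounded moments of all orders. In particular, w.v.h.p.\ $G_{n,p}$ is \emph{tame}, meaning that $\tau(e)\le d^{1/10}$ for every pair $e$.

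\begin{prop}\label{diffuse}
Let $p\asymp p_0$, $w\in V$ and $\mu_J=n^{v_J}p^{e_J}$. With probability at least $0.99$, for all $J\sub H$ and $X\sub G_{n,p}$, the number of copies of $J$ in $G_{n,p}$ that have an edge in $X$ is
\begin{itemize}
\item[\rm(a)] $O(\mu_J\sqrt{|X|/m})$;
\item[\rm(b)] $O(n^{-1}\mu_J\sqrt{|X|/d})$ if $X\sub\nabla(w)$.
\end{itemize}
\end{prop}

\noindent
Note that $\mu_H\asymp m$, and that $\mu_J\asymp n^2$ when $J$ is $H$ minus an edge.

\begin{proof}
Let $N(e)$ count the copies of $J$ containing $e$. Since $\mu_{J'}=\Omega(m)$ for every $J'\sub J$ with an edge, $\E\sum_eN(e)^2=O(\mu_J^2/m)$. By symmetry, a $(2/n)$-fraction of this comes from $e\in\nabla(w)$. Now use Markov's inequality and Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{theta}
If $\Theta$ is a union of internally disjoint completions of a pair $xy$, then $\psi(J)>0$ for every $J\sub\Theta$ with at least two edges.
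\end{prop}

\begin{proof}
We may assume that $J$ has no isolated vertices. Let $J_1,\ldots,J_s$ be its nonempty intersections with the completions. If $x,y\in V(J)$, then $\psi(J)=1/m_2+\sum\psi(J_i+xy)>0$. Otherwise $\psi(J)\ge\sum\psi(J_i)+(s-1)(1-1/m_2)$, which is positive both when $s=1$ and when $s>1$.
\end{proof}

A \emph{chain} of length $\ell\ge0$ from a graph $J$ is a sequence $g_0,C_1,g_1,\ldots,C_\ell,g_\ell$ in which $g_0\in J$, each $C_i$ is a copy containing $g_{i-1}$ and $g_i$, and $g_i\notin J\cup C_1\cup\dots\cup C_{i-1}$ for $i\ge1$. Its \emph{links} are $g_1,\ldots,g_\ell$. Suppose $U\sub G$ forms a single cluster and meets $J$. Then each edge of $U$ ends a chain from $J$ with copies in $G$ and links in $U$. Indeed, a shortest sequence that meets the other requirements also meets the last condition in the definition.

\subsection{Density generics and stability}\label{generics}

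If $D$ is $a$-quasirandom, $J$ is a fixed graph and $V_i\sub V$ for $i\in V(J)$, then $J$ has $a^{e_J}\prod|V_i|+o(n^{v_J})$ embeddings in $D$ that send each $i$ into $V_i$. This is the usual counting lemma \cite{CGW,Lov}. Suppose $D$ is random, w.h.p.\ $a$-quasirandom, and invariant in law under permutations of $V$. It follows that any fixed number of pairs lie in $D$ asymptotically independently, each with probability $a+o(1)$, and that a given vertex w.h.p.\ has degree $(a+o(1))n$.

\begin{prop}\label{stability}
Let $D$ be $a$-quasirandom, with $a>0$ fixed. Let $Y$ be a subspace of $\cE(D)$, each member of which has odd intersection with only $o(n^{v_H})$ copies in $D$. Then there is a $D'\sub D$, with $|D\sm D'|=o(n^2)$, on which each member of $Y$ agrees with a trivial set.
\end{prop}

\begin{proof}
For fixed $J\sub J^+$, a property of almost all embeddings of $J$ in $D$ holds for the restrictions of almost all embeddings of $J^+$. The converse is true if $J$ is induced in $J^+$: counting two copies of $J^+$ glued along $J$ shows that almost all embeddings of $J$ have about the same number of extensions. We use both facts repeatedly.

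Put $\zeta(e)=(y(e))_{y\in Y}\in\F_2^Y$. By \eqref{support}, applied to the sets of copies on which the members of $Y$ are odd, $\zeta$ sums to zero on almost all copies. Duplicate both ends of an edge of $H$. The resulting graph contains four copies of $H$ whose sum is an induced 4-cycle. So $\zeta$ sums to zero on almost all 4-cycles.

Let $\phi(x,x')$ be a most frequent value of $\zeta(xu)+\zeta(ux')$ over the common neighbors $u$ of $x$ and $x'$. Then almost all paths $xux'$ give this value. Considering claws, we get $\phi(x,x')=\phi(x,r)+\phi(x',r)$ for almost all triples. Fix a typical $r$, and put $\pi(x)=\phi(x,r)$ and $\zeta'(xx')=\zeta(xx')+\pi(x)+\pi(x')$. Then $\zeta'$ is constant on almost all 2-edge paths, hence on almost all 4-edge paths, and hence on almost all pairs of edges. So for some $\gamma\in\F_2^Y$,
\[
\zeta(xx')=\pi(x)+\pi(x')+\gamma\quad\text{for almost all }xx'\in D.
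\]
Thus almost every embedding $v\mapsto x_v$ of $H$ satisfies $\sum_v\deg_H(v)\pi(x_v)+\kappa\gamma=0$. If $H$ has a vertex of odd degree, then duplicating it shows that $\pi(x)=\pi(x')$ for almost all $x,x'$, so we may take $\pi=0$. In either case $\kappa\gamma=0$. Each coordinate of $xx'\mapsto\pi(x)+\pi(x')+\gamma$ is now a trivial set.
\end{proof}

\subsection{The constants}\label{constants}

The function $h$ decreases until $\ee^x-1=(\kappa-1)x$, and then increases to infinity. For $x\ge2$ we have $\ee^x>1+x+x^2$, so the left side of \eqref{xstar}, which equals $x+x^2/(\ee^x-1-x)$, is less than $x+1$. Hence $x^*>\kappa-1\ge2$, and $h$ is increasing on $[x^*,\infty)$. For $c=h(x)$ with $x>x^*$, it follows that
\begin{equation}\label{subcrit}
\alpha(c)>0.86,\qquad(\kappa-1)\,c\,(1-\alpha(c))\le\frac{x^2\ee^{-x}}{1-x\ee^{-x}}\le\frac4{\ee^2-2}<0.75 .
\end{equation}

\section{From the lemmas to the theorems}\label{derive}

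\begin{proof}[Proof of Theorem~\ref{main}]
We treat two ranges. If $\gL\to c\in(c^*,\infty)$, we bound the cluster sizes by $K_0\log n$, where $K_0$ depends only on $H$. For each $K>1$, we bound them by $K\gL^*/\gL$ whenever $\gL$ exceeds a large constant $\gL_1(K)$. Passing to subsequences then gives the theorem, with $K(H)=\max\{2,K_0\gL_1(2)\}$.

\head{Bounded $\gL$.}
By \eqref{subcrit} we may choose $a\in(0.85,\alpha(c))$ with $(\kappa-1)c(1-a)<0.75$. Take $B$ from Lemma~\ref{loose}, and let $R=G\sm B$. For fixed $j$, Harris' inequality bounds the $j$th factorial moment of $|G\cap B|$ by $p^j\E|B|^j\le(1+o(1))((1-a)\E|G|)^j$. As $j$ is arbitrary, w.h.p.
\begin{equation}\label{size}
|G\sm B|\ge(a-o(1))|G|.
\end{equation}

Now let $j=\lceil3\log n\rceil$, and let $L=O(\log n)$ be chosen below. A \emph{skeleton} is an initial pair followed by $j$ chains of total length at most $L$, each chain being from the union of everything that precedes it. Its \emph{weight} is $p^{|J|}$, where $J$ is the union of the initial pair and all the copies. It \emph{occurs} if $J\sub G$ and all its links are in $B$.

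A cluster of $G\cap B$ with at least $L$ edges contains an $L$-set $U$ that forms a single cluster. Starting from an edge of $U$, we may prescribe the ends of the $j$ chains arbitrarily in $U$, and take the links to be (distinct) edges of $U$. So at least $L^j$ skeletons occur.

By Harris' inequality, the expected number of occurring skeletons is at most the expected total weight of the skeletons with links in $B$. Suppose $B$ has maximum degree at most $(1-a)n$, and consider adding one copy $C_i$ and its link $g_i$. There are $\kappa-1$ choices for $g_i$ in $C_i$, and $g_i$ has an end outside $g_{i-1}$. So at most a $(1-a+o(1))$-fraction of all choices of $(C_i,g_i)$ have $g_i\in B$. By Proposition~\ref{step}, the step multiplies the total weight by at most $0.8$. Allowing for the choice of the first edge of each chain, the total weight is at most
\[
n^2\sum_{\ell_1,\ldots,\ell_j\ge0}\Big(1+\kappa\sum\ell_i\Big)^j\,0.8^{\sum\ell_i}\le n^2(K_1j)^j .
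\]
Here $K_1$ depends only on $\kappa$, by the inequality $y^j\le j!\,(10\kappa)^j\ee^{y/(10\kappa)}$. For arbitrary $B$ the same bound holds with an extra factor $(2\kappa c)^L=n^{O(1)}$, which Lemma~\ref{loose}(a) makes harmless. With $L=\lceil\ee K_1j\rceil$, the probability of a cluster of size at least $L$ is therefore $O(n^2\ee^{-j})=o(1)$.

\head{Large $\gL$.}
Fix $\eta>0$, small in terms of $K$ and $\kappa$, and fix $c$ with $\alpha(c)>1-\eta$. Take $G_0,G_1,B$ from Lemma~\ref{loose} for this $c$ and $a=1-\eta$. If $\gL_1$ is large, we may write $G=G_0\cup G_1\cup G_2$, where $G_2$ is independent and has density at least $(1-\eta)p$. Let $B'$ be the set of pairs in $B$ that have no completion in $G_2\sm B$. It is a decreasing function of $(G_0,G_1,G_2)$. By \eqref{dual} and \eqref{complete},
\begin{equation}\label{Bprime}
\text{w.h.p.\ $G^+\sm B'$ is a spanned subgraph of $G^+$ for every $G^+\supseteq G$.}
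\end{equation}
Let $R=G\sm B'$. The bound \eqref{size} holds as before.

Suppose $\gL\le10\log n$, and let $U$ be a set of $O(\log n)$ pairs. We claim that
\begin{equation}\label{inB}
\Pr(U\sub B')\le\exp[-(1-3\kappa\eta)\gL|U|]+n^{-\omega(1)}.
\end{equation}
Condition on a $B$ of maximum degree at most $\eta n$. Apply Janson's inequality, in $G_2$, to the completions of pairs of $U$ that avoid $B$ and have no internal vertex in $V(U)$. We have $\mu\ge(1-2\kappa\eta)\gL|U|$. Proposition~\ref{step}, with $J=U\cup Q$ for each such completion $Q$, gives $\overline\Delta=(1+n^{-\Omega(1)})\mu$. This proves \eqref{inB}.

At $\gL=10\log n$, \eqref{inB} shows that $B'$ is w.h.p.\ empty. By \eqref{Bprime}, all supergraphs of $G$ are then in $\cT_H$. So we may assume $\gL\le10\log n$.

Let $L=\lfloor K\gL^*/\gL\rfloor+1$, and suppose an $L$-set $U\sub G\cap B'$ forms a single cluster. Build a graph $J\sub G$, with edges listed in order of arrival, as follows. Start with one edge of $U$. While $U\not\sub J$, take the earliest edge of $J$ that lies with an edge of $U\sm J$ in a copy in $G$, and add that copy. There are fewer than $L$ steps. The positions in the list of the edges taken are nondecreasing, so can be chosen in at most $2^{(\kappa+1)L}$ ways. Each step has weight at most $2\gL$ by Proposition~\ref{step}, and $J$ has at most $2^{\kappa L}$ subsets. By Harris' inequality and \eqref{inB}, the probability that there is such a $U$ is at most
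\[
n^2p\,(4^{\kappa+1}\gL)^L\big(\exp[-(1-3\kappa\eta)\gL L]+n^{-\omega(1)}\big).
\]
This is $o(1)$, since $n^2p=\ee^{(1+o(1))\gL^*}$, $4^{\kappa+1}\gL\le\ee^{\eta\gL}$ and $K\gL^*\le\gL L=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{process}]
We may assume $\eps\le1/2$. Define $q<p<p'$ by $q=p_0/\log n$, $\gL=\gL(p)=(1+\eps)\gL^*/2$ and $\gL(p')=10\log n$. Couple $G_{n,q}\sub G_{n,p}\sub G_{n,p'}$ as stages of the process. We have just seen that w.h.p.\ all stages from $G_{n,p'}$ on are in $\cT_H$.

Construct $B'$ from $G_{n,p}$ as above, with $\eta$ small in terms of $\eps$. The expected number of copies in $G_{n,p'}$ is $\ee^{(1+o(1))\gL^*}$. So by Harris' inequality and \eqref{inB}, w.h.p.\ none of them has two edges in $B'$. Let $G_{n,p}\sub G^+\sub G_{n,p'}$. By \eqref{Bprime}, any solution of $G^+$ can be moved into $B'$ by adding a trivial set. It then meets each copy in at most one edge, hence in none. So $\mathrm{cov}(G^+)$ is spanned. This gives (a), and gives (b) from $G_{n,p}$ on.

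It remains to show that w.h.p.\ no earlier stage is in $\cQ_H$. As $\gL(q)\to0$, the first edge of the process is w.h.p.\ uncovered in $G_{n,q}$. For the later stages, let $X$ count the edges of $G_{n,q}$ that have no completion in $G_{n,p}$. By Harris' inequality, a given pair is counted with probability at least $q\ee^{-\gL-o(1)}$, so $\E X\to\infty$. By the inequalities of Harris and Janson (the latter applied as for \eqref{inB}), two given pairs are both counted with probability at most $q^2\ee^{-2\gL+o(1)}$. So $X>0$ w.h.p., by Chebyshev's inequality. (This is the calculation of \cite[Section 4]{BK}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transition}]
Realize the random graph as $\Gamma=G\cup P$, with $G,P$ as in Lemma~\ref{pin} and $\theta\ge1/\log n$. W.h.p.\ $Z(G,P)$ has codimension at most $|P|=o(m)$ in $Z(\Gamma)$, while $\dim\cW_H^\perp(\Gamma)\le n=o(m)$. The dimension formula follows.

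Let $R$ be a largest spanned subgraph, chosen as a function of $\Gamma$. By \eqref{dual} there are at most $2^n$ sets $z\cap R$ with $z\in Z(\Gamma)$. Given $\Gamma$, its edges are pinned independently with probability $\Omega(\theta)$. So w.h.p.\ $P$ meets each of these sets that has size at least $m/\log n$. By \eqref{support}, all but $o(m)$ edges of $R$ are then frozen. Since the event $\{e\in D(G,P)\}$ is independent of $\{e\in G\}$, Lemma~\ref{pin} gives $\E|R|\le(\alpha(c)+o(1))\E|\Gamma|$.

On the other hand, w.h.p.\ $|R|\ge(\alpha(c)-o(1))|\Gamma|$. This is trivial for $c<c^*$, and for $c>c^*$ it is \eqref{size} with $a\uparrow\alpha(c)$. The two bounds together give the result.
\end{proof}

\section{Proof of Lemma~\ref{pin}}\label{secpin}

Write $p=tp_0$, so that $\gL=t^{\kappa-1}$. Abbreviate $D=D(G,P)$ and $D^\circ=D^\circ(G,P)$, and set
\[
a_n(t,\theta)=\Pr(e\in D).
\]
This does not depend on the pair $e$, and is nondecreasing in $t$ and $\theta$.

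We first record a concentration estimate. Let $G^*,P^*$ be random graphs all of whose edges are chosen independently, with possibly unequal probabilities $O(p_0)$. While $G^*\cup P^*$ stays tame, adding a pair to either graph changes $\dim Z(G^*,P^*)$ by at most $d^{1/10}+1$. Two tame configurations can be joined through their intersection, so the dimension is Lipschitz with this constant on the tame configurations. Extend it to a function on all configurations, with the same Lipschitz constant and values in $[0,n^2]$. This changes the mean by $o(1)$, and Theorem~\ref{bdi} gives
\begin{equation}\label{conc}
\Pr\big(G^*\cup P^*\text{ is tame},\ |\dim Z(G^*,P^*)-\E\dim Z(G^*,P^*)|>md^{-1/10}\big)\le\ee^{-\Omega(md^{-2/5})}.
\end{equation}
The right side is $\ee^{-\omega(n)}$.

\begin{prop}\label{cavity}
Suppose $\gL\to c\in(0,\infty)$, $1/\log n\le\theta=o(1)$, and $a_n(t,\theta)$ and $a_n(t,2\theta)$ both tend to $a$. Then $D$ and $D^\circ$ are w.h.p.\ $a$-quasirandom,
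\begin{equation}\label{fixed}
a=1-\exp(-ca^{\kappa-1}),
\end{equation}
and
\begin{equation}\label{deriv}
\E[\dim Z(G+e,P)-\dim Z(G-e,P)]\to1-a-c(1-a^{\kappa-1}).
\end{equation}
\end{prop}

\begin{proof}
\emph{Quasirandomness of $D$.}
Let $P_1$ be an independent copy of $P$. Let $I$ range over the at most $2^{n+1}$ graphs $K_n[S]$ and $K_n\sm K_n[S]$, and put $P_I=P_1\cap I$. The projection of $Z(G\cup P_I,P)$ to the coordinates in $P_I$ has dimension
\[
X_I=\dim Z(G\cup P_I,P)-\dim Z(G,P\cup P_I).
\]
The edges of $P_I\cap D$ are frozen, so by Chernoff's bound, w.h.p.
\[
X_I\le|P_I\sm D|\le\theta p_0|I\sm D|+o(\theta m)\quad\text{for all }I.
\]
On the other hand, the projection contains $\{e\}$ whenever $e\in P_I$ and $e\notin D(G,P\cup(P_I-e))$. Hence $\E X_I\ge\theta p_0|I|(1-a_n(t,2\theta))$. By \eqref{conc}, w.h.p.\ $X_I=\E X_I+o(\theta m)$ for all $I$.

So w.h.p.\ $|D\cap I|\le a|I|+o(n^2)$ for all $I$. Since $\E|D|=(a+o(1))\binom n2$, equality holds w.h.p.\ for $I=K_n$. Taking complements, it holds for all $I$.

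\head{Independence.}
Fix a union $\Theta$ of $r=O(1)$ internally disjoint completions of $e$. We show that w.h.p.
\begin{equation}\label{indep}
\{z\cap\Theta:z\in Z(G\cup\Theta,P)\}\text{ consists of all subsets of }\Theta\sm D.
\end{equation}
Fix $g\in\Theta$. Let $\Theta^*$ be the image of $\Theta$ under a uniformly random permutation of $V$ fixing the ends of $g$. The law of $P\cup(\Theta^*-g)$ has density $N/\E N$ with respect to that of $P$, where $N$ counts the possible values of $\Theta^*-g$ that lie in $P$. By Proposition~\ref{theta},
\[
\mathrm{Var}\,N/(\E N)^2=O\Big(\sum_J n^{-(v_J-2)}(\theta p_0)^{-(e_J-1)}\Big)=o(1),
\]
the sum being over the $J\sub\Theta$ that contain $g$ and another edge. So the two laws are at total variation distance $o(1)$. By symmetry,
\[
\Pr\big(g\in D(G,P\cup(\Theta-g))\big)=\Pr(g\in D)+o(1).
\]
The event on the left contains the one on the right. Thus w.h.p., if $g\notin D$, then some $z\in Z(G\cup\Theta,P)$ has $z\cap\Theta=\{g\}$. This proves \eqref{indep}.

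\head{Adding an edge.}
Conditioned on $\Theta\sub G$, the system $(G,P)$ has the law of $(G\cup\Theta,P)$. By \eqref{indep} and Section~\ref{generics}, all of $\Theta$ is then frozen with probability $a^{(\kappa-1)r}+o(1)$. Let $\tau$ count the completions of $e$ in $G$, and $\sigma$ the frozen ones. Summing over $\Theta$ shows that the $r$th factorial moment of $\sigma$ tends to $(ca^{\kappa-1})^r$. So $\sigma$ is asymptotically Poisson with mean $ca^{\kappa-1}$.

W.h.p.\ $e\notin G\cup P$, and the completions of $e$ in $G\cup P$ lie in $G$ and are internally disjoint. Sum the failure probabilities in \eqref{indep} over $\Theta$, with weights $p^{|\Theta|}$, and recall that $\tau$ is bounded in probability. We find that w.h.p.\ the forms $z\mapsto z(Q)$ given by the $\tau-\sigma$ unfrozen completions $Q$ are linearly independent on $Z(G,P)$.

Adding $e$ introduces one variable $z(e)$, and an equation $z(e)=z(Q)$ for each completion $Q$. So w.h.p.\ the events $\{e\in D\}$, $\{e\in D^\circ\}$ and $\{\sigma>0\}$ coincide, and the dimension changes by $\mathbf 1_{\{\sigma=0\}}-(\tau-\sigma)$. The first fact gives \eqref{fixed} and the quasirandomness of $D^\circ$. The second gives \eqref{deriv}, since the change in dimension has bounded second moment.
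\end{proof}

We now identify $a$. Pass to a subsequence along which $a_n(t,\theta)$ converges for all positive rational $t$ and $\theta$, and put $a(t)=\lim_{\theta\downarrow0}\lim_na_n(t,\theta)$. This nondecreasing function extends continuously to all but countably many $t>0$. If $\theta\to0$ slowly enough, Proposition~\ref{cavity} applies at every continuity point $t$, with $a=a(t)$ and $c=t^{\kappa-1}$.

Let $\nu_n(t)=m^{-1}\E\dim Z(G,P)$. Then $\nu_n(0)=0$, and $\nu_n'(t)$ is the left side of \eqref{deriv}, which is uniformly bounded for bounded $t$. Hence
\[
\nu_n(t)\to\nu(t):=\int_0^t\big[1-a(u)-u^{\kappa-1}(1-a(u)^{\kappa-1})\big]\,du .
\]
Since $\dim Z(G,P)\le|G\sm D|$, at continuity points we also have
\begin{equation}\label{sandwich}
0\le\nu(t)\le t(1-a(t)).
\end{equation}

Let $s=\inf\{t:a(t)>0\}$. This is finite, since otherwise $\nu(t)=t-t^\kappa/\kappa$ would become negative. For a continuity point $t>s$, \eqref{fixed} says that $a(t)=1-\ee^{-x}$ with $h(x)=t^{\kappa-1}$. As $t$ increases, $x$ does not decrease and $h(x)$ strictly increases. So $x$ lies on the increasing branch of $h$. In particular, $s>0$, $a$ is smooth on $(s,\infty)$, and $1-a(t)$ is exponentially small for large $t$.

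Differentiation shows that, at any solution of \eqref{fixed}, the function $t\,\Phi(t^{\kappa-1},a)$ has $a$-derivative zero and has $t$-derivative equal to the right side of \eqref{deriv}. Therefore $\nu(t)=t\,\Phi(t^{\kappa-1},0)$ for $t\le s$, and for $t>s$,
\[
\nu(t)=t\,\Phi(t^{\kappa-1},a(t))-s\big[\Phi(s^{\kappa-1},a(s+))-\Phi(s^{\kappa-1},0)\big].
\]
As $t\to\infty$, the first term on the right tends to 0, and so does $\nu(t)$, by \eqref{sandwich}. So the bracket vanishes. Writing $a(s+)=1-\ee^{-x}$, this says that
\[
\ee^{-x}+x\ee^{-x}+x(1-\ee^{-x})/\kappa=1,
\]
which is \eqref{xstar}. Thus $s^{\kappa-1}=c^*$, and for $c=t^{\kappa-1}\ne c^*$ we have $a(t)=\alpha(c)$ and $\nu(t)=t\,\Phi(c,\alpha(c))$.

This answer does not depend on the subsequence. So along the full sequence, $\liminf_na_n(t,\theta)\ge\alpha(c)$ for each fixed $\theta>0$, and $\limsup_na_n(t,\theta)\to\alpha(c)$ as $\theta\downarrow0$. (If the latter failed, we could choose $n_1<n_2<\cdots$ with $a_{n_j}(t,1/j)>\alpha(c)+\eps$, and monotonicity would give $a(t)\ge\alpha(c)+\eps$ along a subsequence.) Hence the hypotheses of Proposition~\ref{cavity} hold with $a=\alpha(c)$ whenever $\gL\to c\ne c^*$ and $\theta\to0$ slowly enough. The lemma follows from that proposition, the formula for $\nu$, and \eqref{conc}.\qed

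\section{Proof of Lemma~\ref{rigid}}\label{secrigid}

For a small fixed $\delta>0$, we may assume that $G_{n,p}\supseteq G_0\cup G_1\cup G_2\cup G_3$, where the $G_i$ are independent binomial random graphs, $G_1,G_2,G_3$ have density $\delta p_0$, and the parameter $\gL$ of $G_0$ is a constant $c_0>c^*$ with $\alpha:=\alpha(c_0)>a$. In this section, priming one of the graphs $G_0,A,P,\Gamma$ means deleting the vertex $w$.

\head{Preview.}
Lemma~\ref{pin} describes only typical pinned systems, but by \eqref{near}, $G_0$ is w.v.h.p.\ close to one of these. The pins and the discrepancy leave a space of unwanted solutions whose dimension is small, so that we can afford a union bound over it when we add new edges. We do this first away from $w$, where the dimension is $o(m)$, and then at $w$, where it must be $o(d)$. The second bound is possible because the unfrozen clusters are small, so the errors made away from $w$ do not spread.

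\subsection{Models}

Let $A$ and $P$ be independent binomial random graphs, where $P$ has density $\theta p_0$ and $\Gamma:=A\cup P$ has the law of $G_0$. Let $\theta\to0$ slowly enough that Lemma~\ref{pin} applies to both $(A,P)$ and $(A',P')$. Call a value of $(A',P')$ a \emph{model} if the following hold, for suitable implied constants and error terms.
\begin{itemize}
\item[(M1)] $|P'|=o(m)$, $\Gamma'$ has maximum degree $O(d)$, and $D^\circ(A',P')$ is $\alpha$-quasirandom.
\item[(M2)] $\Gamma'$ satisfies the bounds in Proposition~\ref{diffuse}(a).
\item[(M3)] For all $L\le L_0$, where $L_0\to\infty$, only $O(m/L)$ edges lie in clusters of size at least $L$ of the set of unfrozen edges of $(A',P')$.
\item[(M4)] With conditional probability at least $1/2$: $w$ has degree $o(d)$ in $P$ and degree $(\alpha+o(1))n$ in $D^\circ(A,P)$, and $\Gamma$ satisfies the bounds in Proposition~\ref{diffuse}(b).
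\end{itemize}

We claim that $(A',P')$ is a model with probability at least $1/2$. By Lemma~\ref{pin}, Proposition~\ref{diffuse} and Markov's inequality, (M1), (M2) and (M4) hold together with probability at least $0.9$.

For (M3), count the chains in $\Gamma'$ that start from a single edge and have their links outside $D(A',P')$. Fix the length $\ell$. By Harris' inequality, Proposition~\ref{step} and Section~\ref{generics}, the expected number of these chains is at most
\[
(1+o(1))\,\E|\Gamma'|\,\big((\kappa-1)c_0(1-\alpha)\big)^\ell .
\]
So by \eqref{subcrit}, if $L_0\to\infty$ slowly, then with probability at least $0.9$ there are $O(m)$ such chains of length less than $L_0$. An edge in a cluster of size at least $L$ starts at least $L$ of them. This gives (M3).

\subsection{Away from $w$}

Expose $G_0'$. By \eqref{near}, w.v.h.p.\ there is a model $(A',P')$ for which $M:=\Gamma'\sm G_0'$ has size $O(m^{2/3})$. Fix such a model. Let $F$ be the set of its frozen edges that are not in $M$, and let
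\[
Y=\{z\cap F:z\in Z(G_0')\}.
\]
Suppose $z\in Z(G_0')$ avoids $P'$, and avoids every copy in $\Gamma'$ that meets $M$. Then $z\cap\Gamma'\in Z(A',P')$, so $z\cap F=\emptyset$. By (M1) and (M2) we have imposed only $o(m)$ linear conditions. Hence
\begin{equation}\label{dimY}
\dim Y=o(m).
\end{equation}

\head{Using $G_1$.}
Choose a frozen completion $Q_e$ for each $e\in D^\circ(A',P')$, and let $D_1$ consist of those $e$ with $Q_e\sub F$. By (M2) this discards $o(n^2)$ pairs. For a solution $z$ of any graph containing $G_0'$, put
\[
\zeta_z=\{e\in D_1:z(Q_e)=1\}.
\]
This is a linear function of $z\cap F$, so by \eqref{dimY} the sets $\zeta_z$ lie in a space of dimension $o(m)$. Let $Y_1$ consist of the members of that space that are even on every copy in $D_1\cap G_1$. By \eqref{complete}, $\zeta_z\in Y_1$ whenever $z$ is a solution of a graph containing $G_0'\cup G_1$.

Fix $\eta>0$. By \eqref{janson}, a set that is odd on at least $\eta n^{v_H}$ copies in $D_1$ belongs to $Y_1$ with probability $\ee^{-\Omega(m)}$. So w.v.h.p.\ $Y_1$ satisfies the hypothesis of Proposition~\ref{stability}. Apply that proposition, and then delete $o(n)$ vertices of low degree. We obtain an $\alpha$-quasirandom $D_2\sub D_1$, with minimum degree at least $(\alpha-o(1))n$ on a set $V_2$ of $n-o(n)$ vertices, such that each member of $Y_1$ agrees on $D_2$ with a trivial set.

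Call a solution $z$ of a graph containing $G_0'$ \emph{normalized} if $\zeta_z\cap D_2=\emptyset$. By \eqref{complete}, a normalized solution avoids $D_2$, and any solution of a graph containing $G_0'\cup G_1$ can be normalized by adding a trivial set.

\head{Using $G_2$.}
Let $Y_2$ be the subspace of those $y\in Y$ in which no edge has a completion in $D_2\cap G_2$. If $z$ is a normalized solution of a graph containing $G_0'\cup G_2$, then $z\cap F\in Y_2$. We show that w.v.h.p.
\begin{equation}\label{Y2}
|\textstyle\bigcup Y_2|=o(m).
\end{equation}
By \eqref{dimY} and \eqref{support}, it suffices to show that a given $y\sub F$ of size at least $\eta m$ lies in $Y_2$ with probability $\ee^{-\Omega(m)}$.

Apply Janson's inequality to the completions $Q\sub D_2$ of edges $f\in y$ for which $f$ is the only edge of $y$ inside $V(Q)$. By (M1), $y$ has maximum degree $O(d)$, so all but $o(m)$ edges $f\in y$ lie inside $V_2$. The ends of such an $f$ have at least $n/2$ common neighbors in $D_2$, since $\alpha>0.86$. By quasirandomness, $f$ then has $\Omega(n^{v_H-2})$ completions in $D_2$, and only $O(n^{v_H-3}d)$ of these span another edge of $y$. Thus $\mu=\Omega(m)$.

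To bound $\overline\Delta$, fix $(f,Q)$, and sum $p_0^{|\tilde Q\sm Q|}$ over the members $(\tilde f,\tilde Q)$ of our family with $\tilde Q\cap Q\ne\emptyset$. The terms with $\tilde f=f$ contribute $O(1)$, by Proposition~\ref{step}. In the other terms $\tilde f$ has an end outside $V(Q)$, and there are only $O(d)$ choices for this end once the other end is known. So the terms with a given intersection $J=(V(Q)\cap V(\tilde Q),Q\cap\tilde Q)$ contribute
\[
O(n^{v_H-v_J-1}d\,p_0^{\kappa-1-e_J})=O(n^{-\psi(J)})=O(1).
\]
Thus $\overline\Delta=O(\mu)$, and \eqref{Y2} follows.

\head{Confining the errors.}
Let $X_0=M\cup\bigcup Y_2$. Obtain $X_1$ from $X_0$ by adding all copies in $\Gamma'$ that meet $X_0$. Obtain $X$ from $X_1$ by adding all clusters of unfrozen edges of the model that meet $X_1$. Then $|X_1|=o(m)$ by (M2), and $|X|\le(L+1)|X_1|+O(m/L)$ for all $L\le L_0$ by (M3). So $|X|=o(m)$.

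We claim that for each normalized solution $z$ of a graph containing $G_0'\cup G_2$,
\begin{equation}\label{repair}
(z\cap\Gamma')\sm X\in Z(A',P').
\end{equation}
All frozen edges of the model that lie in $z$ are in $X_0$, so the set in \eqref{repair} contains no frozen edge, and in particular no pin. Suppose it contains an edge $g$ of a copy $C\sub\Gamma'$. Since $g\notin X_1$, the copy $C$ avoids $X_0$. So $C\sub G_0'$, and $z\cap C$ is an even set of unfrozen edges. These all lie in the cluster of $g$, which is disjoint from $X$. Hence the set in \eqref{repair} meets $C$ in exactly $z\cap C$, and the claim follows.

\subsection{At $w$}

The model and the set $X$ depend only on $G_0',G_1,G_2$, so they are independent of $G_0\cap\nabla(w)$.

Extend the model to $(A,P)$ by choosing the edges at $w$ at random. Any copy in $\Gamma$ through $w$ arises, for some $v\in V(H)$, from a copy of $H-v$ in $\Gamma'$ by adding $\deg_H(v)$ edges at $w$. Any completion of a pair at $w$ arises in the same way, with one edge fewer. So by (M2), the expected numbers of such copies and completions that meet $X$ are $o(n^{v_H-1}p_0^\kappa)=o(d)$ and $o(n^{v_H-1}p_0^{\kappa-1})=o(n)$, respectively.

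Thus with probability at least $1/3$, these numbers are $o(d)$ and $o(n)$ and the event in (M4) holds. Now expose $G_0\cap\nabla(w)$. By \eqref{near}, w.v.h.p.\ there is an extension with these properties for which $M_w:=(\Gamma\sm G_0)\cap\nabla(w)$ has size $O(d^{2/3})$. Fix one, and put $X^+=X\cup M_w$. Using the last part of (M4) for $M_w$, we have:
\begin{equation}\label{fewatw}
\text{in $\Gamma$, $X^+$ meets $o(d)$ copies through $w$ and $o(n)$ completions of pairs at $w$.}
\end{equation}
So there is a set $W\sub V_2$, of size at least $(\alpha-o(1))n$, such that for each $u\in W$ the pair $wu$ has a completion $Q_u$ that is frozen in $(A,P)$ and avoids $X^+$. Note that $Q_u\sub G_0$.

For a normalized solution $z$ of $G_0\cup G_1\cup G_2$, put
\[
\xi_z=\{u\in W:z(Q_u)=1\}.
\]
\emph{The sets $\xi_z$ form a space of dimension $o(d)$.} To see this, suppose $z$ avoids $P\cap\nabla(w)$ and all the copies counted in \eqref{fewatw}. These are $o(d)$ linear conditions. Let $\tilde z=(z\cap\Gamma)\sm X^+$. By \eqref{repair}, $\tilde z$ contains no pins and is even on the copies in $\Gamma'$. It avoids the copies through $w$ that meet $X^+$. Every other copy in $\Gamma$ lies in $G_0$, and $\tilde z$ agrees with $z$ on it. So $\tilde z\in Z(A,P)$, whence $z(Q_u)=\tilde z(Q_u)=0$ for all $u\in W$, as required.

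\head{Using $G_3$.}
Write $wW$ for $\{wu:u\in W\}$. Let $Y_3$ consist of those sets $\xi_z$ that contain an even number of the neighbors of $w$ in $C$, for every copy $C\sub G_3\cap(D_2\cup wW)$.

Fix $\eta>0$ and $\xi\sub W$ with $|\xi|\ge\eta n$. If $H$ has a vertex of odd degree, map it to $w$ and map all other vertices into $\xi$. If $H$ is Eulerian and $|W\sm\xi|\ge\eta n$, map any vertex to $w$, one of its neighbors into $\xi$, and the rest into $W\sm\xi$. In either case, quasirandomness gives $\Omega(n^{v_H-1})$ copies in $D_2\cup wW$, any one of which excludes $\xi$ from $Y_3$ if it appears in $G_3$. By \eqref{janson}, $\Pr(\xi\in Y_3)\le\ee^{-\Omega(d)}$.

There are only $2^{o(d)}$ sets to consider. So w.v.h.p.\ every member of $Y_3$ either has size $o(n)$ or, when $H$ is Eulerian, has size $|W|-o(n)$. The small members form a subspace. Let $W_1$ be $W$ minus their union, so that $|W_1|\ge(\alpha-o(1))n$ by \eqref{support}.

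Finally, let $z$ be a solution of a graph $G^+\supseteq G_0\cup\dots\cup G_3$. After adding a trivial set, $z$ is normalized and so avoids $D_2$. By \eqref{complete}, an edge $wu\in G^+$ with $u\in W$ lies in $z$ iff $u\in\xi_z$. It follows that $\xi_z\in Y_3$. If $\xi_z$ is large, then $H$ is Eulerian and we add the trivial set $\nabla(w)$. This keeps $z$ normalized and replaces $\xi_z$ by $W\sm\xi_z$. Now $\xi_z$ is a small member of $Y_3$, so $z$ avoids $wW_1$. Thus $D_2\cup wW_1$, on the vertex set $V_2\cup\{w\}$, is the required rigid graph.\qed

\section{Proof of Lemma~\ref{loose}}\label{secloose}

Let $G_1$ have density $q=\delta p_0$, where the constant $\delta>0$ is small enough that Lemma~\ref{rigid} applies to $G_0$ with the given $a$. Call a set of pairs $z$ \emph{light} if
\[
|z\cap b\cap G_1|\le0.55\,q|b|\quad\text{for every trivial }b.
\]
Let $B$ be the union of all light solutions of all graphs $G^+\supseteq G_0\cup G_1$. This is a decreasing function of $(G_0,G_1)$.

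There are at most $n^s$ cuts $\nabla(S)$ with $|S|=s\le n/2$, each of size at least $sn/2$, and every complement of a cut has size at least $n^2/4-n$. So Chernoff's bound shows that for any graph $D$ independent of $G_1$, w.v.h.p.
\begin{equation}\label{sample}
\big|\,|b\cap D\cap G_1|-q|b\cap D|\,\big|\le0.01\,q|b|\quad\text{for every trivial }b.
\end{equation}

For (b), assume \eqref{sample} for $D=K_n$. Given a solution of $G^+$, add a trivial set so that the resulting solution $z$ has $|z\cap G_1|$ as small as possible. Then $|z\cap b\cap G_1|\le|b\cap G_1|/2$ for every trivial $b$. So $z$ is light, and lies in $B$. By \eqref{dual}, $G^+\sm B$ is spanned.

For (a), fix $w\in V$, let $D$ be the $G_0$-rigid graph given by Lemma~\ref{rigid}, and assume \eqref{sample} for $D$. It suffices to show that $B\cap D=\emptyset$, since we can then take a union bound over $w$.

Suppose instead that a light solution $z$ of some $G^+\supseteq G_0\cup G_1$ meets $D$. By rigidity, $z$ agrees on $D\cap G^+$ with a trivial set $b$, and $b\cap D\ne\emptyset$. If $b$ is a cut, then without changing $b\cap D$ we may assume that $b=\nabla(S)$, where $S\sub V(D)$ and $0<|S|\le n/2$. Then
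\[
|b\cap D|\ge|S|(0.8n-|S|)\ge0.6|b|.
\]
If $b$ is the complement of a cut, then $|K_n\sm D|\le(0.1+o(1))n^2$ gives $|b\cap D|\ge(0.6-o(1))|b|$. In either case \eqref{sample} gives
\[
|z\cap b\cap G_1|\ge|b\cap D\cap G_1|>0.55\,q|b|,
\]
so $z$ is not light. This contradiction completes the proof.\qed

\end{document}
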